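\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cfl}{\widehat{\mathit{CFL}}}
\newcommand{\hfl}{\widehat{\mathit{HFL}}}

\title{A short proof of the sign correspondence in link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hat version of link Floer homology of an $l$-component link in $S^3$ has $2^{l-1}$ variants over $\Z$. Sarkar proved that they are computed by the $2^{l-1}$ weak equivalence classes of sign assignments on a grid diagram. We give a simpler proof. On the grid, we cut the torus along a row and a column, trivialize the ratio of two sign assignments on what remains, and then move the cut. On the holomorphic side, we add markings by means of a long finger, so that the chain complex splits by positivity alone.
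\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSknots} and to Rasmussen \cite{Ras}, is defined by counting holomorphic strips. Its multi-graded extension to links \cite{OSlinks} was first given over $\F_2$. To count with signs one must orient the moduli spaces coherently, and for a link $L\subset S^3$ with $l$ components there are $2^{l-1}$ weak equivalence classes $\mf o$ of such orientation systems. Sarkar \cite{Sar} showed that they give $2^{l-1}$ groups $\hfl(L,\Z,\mf o)$, which together form a link invariant.

On a grid diagram the strips become rectangles \cite{MOS}, and signs for the rectangles can be chosen combinatorially \cite{MOST}. The main theorem of \cite{Sar} says that the two ways of choosing signs agree. Weak equivalence classes of orientation systems correspond bijectively to weak equivalence classes of sign assignments, and the grid complex of the class corresponding to $\mf o$ computes $\hfl(L,\Z,\mf o)$, up to a standard tensor factor and with all its absolute gradings. We reprove this as Theorem~\ref{thm:main}.

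The original proof has two substantial steps. One is the classification of sign assignments. It uses the existence theorem of \cite{MOST}, a case analysis for annuli, the shellability of the Bruhat order, and inductions on the width and the height of a rectangle. The other is the formula for the tensor factor, which is obtained by stretching a neck, following \cite{OSlinks}. Sign assignments have also been studied through the spin extension of the symmetric group by Gallais \cite{Gal}, and through the homology of a complex of positive domains by Manolescu and Sarkar \cite{MS} and Tao \cite{Tao}. Eftekhary \cite{Eft} found the orientation systems that give the signs of \cite{MOST}; his proof uses the uniqueness theorem of that paper and orients the boundary degenerations. Abouzaid and Manolescu \cite{AM} construct canonical orientations from coupled Spin structures.

We replace each of the two steps by an elementary observation. For the first, remove one row and one column from the torus. On the rectangles that remain, the ratio of two sign assignments is a gauge transformation, by one short induction. Every rectangle survives some such cut, and the effect of moving the cut by one step can be read off from the annuli. This is the whole classification, and no sign assignment has to be constructed by hand. For the second, we add a pair of markings and stretch the new $\beta$ circle along the link, as far as the next marking. A domain that could mix the two halves of the new complex then has a negative coefficient, so there is no degeneration to analyze.

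As far as we know, moving the cut and this use of a finger are new. Passing to the ratio of two sign assignments comes from \cite{MOST}. Twisting by $2$-cochains and the comparison of the two weak equivalences come from \cite{Sar}. The induction in Lemma~\ref{lem:planar} is the lifting property of the Bruhat order \cite[Proposition 2.2.7]{BB}, which we check directly. The diagram with the finger is a particular quasi-stabilization in the sense of \cite{MO}, and the finger acts much like the winding of \cite[Section 5]{OS}.

We take for granted the analytic foundations in \cite{OS} and the holomorphic description of rectangles in \cite{MOS}. The mod $2$ version of the tensor factor formula is quoted only to normalize the gradings. Invariance under Heegaard moves is deduced from \cite{OS} in the usual way, and there we claim no simplification. No result of \cite{Sar} is used.

\section{Floer homology}

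We begin by fixing the definitions, which are those of \cite{Sar}.

\subsection{}
Let $\mc H=(\Sigma,\alpha,\beta,X,O)$ be a Heegaard diagram of genus $g$ for an oriented link $L=L_1\cup\dots\cup L_l\subset S^3$. It has $N$ markings of each type and $d=g+N-1$ circles of each type. Every component of $\Sigma\sm\alpha$ or of $\Sigma\sm\beta$ contains one $X$ and one $O$. The link runs from $X$ to $O$ in the complement of $\alpha$, and from $O$ to $X$ in the complement of $\beta$. Let $m_i$ be the number of $X$ markings on $L_i$.

\subsection{}\label{para:domains}
The components of $\Sigma\sm(\alpha\cup\beta)$ are called \emph{regions}, and a $2$-chain is an integral combination of regions. For generators $x,y$, let $\mc D(x,y)$ be the set of \emph{domains} from $x$ to $y$, that is, $2$-chains $D$ with $\partial(\partial D|_\alpha)=y-x$. It is never empty. A domain \emph{avoids} a set if its coefficients vanish there, and it is \emph{empty} if it avoids all the markings.

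The \emph{periodic} domains, the elements of $\mc D(x,x)$, are the combinations of components of $\Sigma\sm\alpha$ and $\Sigma\sm\beta$. Let $P_i$ be the sum of the components of $\Sigma\sm\beta$ with markings on $L_i$, minus the corresponding sum for $\Sigma\sm\alpha$. Following the link from marking to marking shows that the $P_i$ generate the group $\mc P^0$ of empty periodic domains, with the single relation $\sum_iP_i=0$. The diagram is \emph{admissible} if no non-zero element of $\mc P^0$ is non-negative.

\subsection{}
A domain $D$ has a Maslov index $\mu(D)$, and an orientable determinant line bundle $\det(D)$ over the space of strips in $\Sym^d(\Sigma)$ that represent it. An \emph{orientation system} $\mf o$ orients every $\det(D)$, compatibly with gluing. Such systems exist \cite[Section 3.6]{OS}. Two of them are \emph{weakly equivalent} if they agree on $\mc P^0$, and $\wh{\mc O}_{\mc H}$ is the set of weak equivalence classes.

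Fix a generic path $J_s$ of almost complex structures. If $\mu(D)=1$, let $c_{\mf o}(D)$ be the signed count of holomorphic strips representing $D$, up to translation. It vanishes unless $D$ is non-negative. For an admissible diagram, $\cfl_{\mc H}(\mf o)$ is the free abelian group on the generators, with
\[
\partial x=\sum_y\ \sum_{\substack{D\in\mc D(x,y)\text{ empty}\\ \mu(D)=1}}c_{\mf o}(D)\,y.
\]
Sphere bubbles and boundary degenerations always cover a marking, so they play no role in this complex.

\subsection{}\label{para:gradings}
The complex has $l+1$ relative gradings. For $D\in\mc D(x,y)$,
\[
M(x)-M(y)=\mu(D)-2n_O(D),\qquad A_i(x)-A_i(y)=n_{X,i}(D)-n_{O,i}(D).
\]
Here $n_O$ is the sum of the coefficients at the $O$ markings, and $n_{X,i}$ and $n_{O,i}$ are the sums over the markings of the given type on $L_i$. Let $Q_i=\Z\oplus\Z$, with one generator in grading zero and the other in grading $M=-1$, $A_j=-\delta_{ij}$. Put $Q=\bigotimes_iQ_i^{\otimes(m_i-1)}$.

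We use the standard absolute lifts of the gradings. We need only one fact about them \cite{OSlinks}, \cite[Section 2]{MOS}: the mod $2$ homology of any admissible diagram is, as an absolutely graded vector space, $\hfl(L,\F_2)\otimes Q$, where $\hfl(L,\F_2)$ is a non-zero finite-dimensional link invariant.

\subsection{}\label{para:twist}
The ratio of two orientation systems is a function $\chi$ from domains to $\{\pm1\}$ that is multiplicative under concatenation. Its value on a periodic domain does not depend on the base generator. Conversely, any multiplicative function times an orientation system is an orientation system. The basic example is
\begin{equation}\label{eq:twist}
\chi(D)=t(x)\,t(y)\,\omega(D),\qquad D\in\mc D(x,y),
\end{equation}
where $t$ is a function from generators to $\{\pm1\}$, and $\omega$ is a \emph{$2$-cochain}, meaning a homomorphism from $2$-chains to $\{\pm1\}$.

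\begin{lem}\label{lem:torsor}
The set $\wh{\mc O}_{\mc H}$ is a torsor over $\Hom(\mc P^0,\{\pm1\})$, and so has $2^{l-1}$ elements. Weakly equivalent orientation systems give isomorphic complexes. A coherent orientation of the domains that avoid the $O$ markings extends to an orientation system.
\end{lem}

\begin{proof}
The group $\mc P^0$ is a direct summand of the group of $2$-chains, so each of its characters extends to a $2$-cochain. This gives the first claim. If a ratio $\chi$ is trivial on $\mc P^0$, then its value on an empty domain depends only on the endpoints. Hence it equals $t(x)t(y)$ on empty domains for some $t$, and $x\mapsto t(x)x$ is the required isomorphism.

For the last claim, every domain $D$ becomes a domain $\bar D$ avoiding the $O$ markings after subtracting a unique combination of components of $\Sigma\sm\alpha$. Divide the given orientation by any orientation system, and extend the ratio by $\chi(D)=\chi(\bar D)$.
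\end{proof}

\begin{thm}\label{thm:moves}
Let $\mc H_1$ and $\mc H_2$ be admissible diagrams for $L$ with the same numbers $m_i$, and with any generic almost complex structures. There is a bijection $\wh{\mc O}_{\mc H_1}\to\wh{\mc O}_{\mc H_2}$ under which the homologies are isomorphic as relatively graded groups.
\end{thm}

\begin{proof}
The diagrams are related by isotopies, handleslides and stabilizations away from the markings; this is \cite[Proposition 2.15]{Juh} for the link exterior with one meridional suture per marking. We may stabilize next to an $O$ marking, and winding makes the intermediate diagrams admissible. So it suffices to consider one move, or a change of $J_s$.

Join the $O$ markings by $N-1$ tubes. We obtain a singly pointed diagram of genus $d$, in which the polygons avoiding the basepoint are the original polygons avoiding the $O$ markings. For these polygons, the proof of the invariance of $\wh{\mathit{HF}}$ over $\Z$ provides the following.
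\begin{enumerate}
\item[(a)] A change of $J_s$, an isotopy or a stabilization identifies the periodic domains of the two diagrams and their determinant lines. For corresponding orientations it induces a homotopy equivalence, whose maps and homotopies count holomorphic strips \cite[Theorems 6.1, 7.3 and 10.1]{OS}.
\item[(b)] Let $\gamma$ come from $\beta$ by a handleslide, and let $\delta$ be a small perturbation of $\beta$. For suitable fixed orientations, the top generators $\Theta_{\beta\gamma}$ and $\Theta_{\gamma\delta}$ are cycles with product $\pm\Theta_{\beta\delta}$. Each periodic domain of $(\alpha,\beta)$ becomes one of $(\alpha,\gamma)$ on adding a unique periodic domain of $(\beta,\gamma)$. Gluing thus transports orientations from $(\alpha,\beta)$ to $(\alpha,\gamma)$, and likewise on to $(\alpha,\delta)$. Let $F$ and $G$ be the triangle maps defined by $\Theta_{\beta\gamma}$ and $\Theta_{\gamma\delta}$. A count of quadrilaterals makes $GF$ homotopic to the triangle map of $\pm\Theta_{\beta\delta}$. That map is triangular for the area filtration, and its diagonal entries $\pm1$ come from the small triangles \cite[Sections 8 and 9]{OS}.
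\end{enumerate}

Now discard all terms whose domain covers an $X$ marking; admissibility makes the remaining sums finite. The identities above are proved one homotopy class at a time, and the coefficients at the $X$ markings are additive and non-negative. Therefore the identities persist. The statements about the $\Theta$'s are unaffected, since in $(\Sigma,\beta,\gamma,\delta)$ every $X$ shares a region with an $O$. The small triangles avoid the $X$ markings, so $GF$ is still an isomorphism on homology. The same argument starting from $\gamma$ shows that $G$ is injective on homology, and hence $F$ is an isomorphism on homology. Handleslides of $\alpha$ circles are symmetric.

All these maps preserve the relative gradings, by additivity. The identifications of periodic domains preserve the coefficient at each marking, so they identify the two groups $\mc P^0$. By Lemma~\ref{lem:torsor}, the transport of orientations induces a map $\wh{\mc O}_{\mc H_1}\to\wh{\mc O}_{\mc H_2}$ of torsors, which is a bijection.
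\end{proof}

Next we change the numbers $m_i$. Theorem~\ref{thm:moves} lets us choose the diagrams, and we choose them so that there is nothing to count.

\begin{thm}\label{thm:finger}
Let $\mc H$ be an admissible diagram for $L$ of genus at least three, and fix $i$. There are an admissible diagram $\mc H'$ for $L$ with one more pair of markings on $L_i$, and a bijection $\mf o'\mapsto\mf o$ from $\wh{\mc O}_{\mc H'}$ to $\wh{\mc O}_{\mc H}$, such that for suitable almost complex structures
\[
\cfl_{\mc H'}(\mf o')\cong\cfl_{\mc H}(\mf o)\otimes Q_i
\]
as relatively graded chain complexes.
\end{thm}

\begin{proof}
Take markings $O_1,X_1$ of $L_i$ that are joined by an arc $\eta\subset\Sigma\sm\beta$, and a small disk $U$ around $O_1$. Place new markings $X',O'$ on $\eta\cap U$, in the order $O_1,X',O',X_1$. Let $\alpha'\subset U$ bound a thin neighborhood of the part of $\eta$ from $X'$ to $O'$. Let $\beta'$ bound a thin neighborhood of the part from $O'$ to $X_1$; see Figure~\ref{fig:finger}. This defines a diagram $\mc H'$ for $L$.

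The circle $\beta'$ may cross many old $\alpha$ circles, but $\alpha'$ meets only $\beta'$, in two points $p$ and $q$. So the generators of $\mc H'$ are $xp$ and $xq$, where $x$ is a generator of $\mc H$. Name the points so that the bigon $B$ containing $X'$ goes from $xp$ to $xq$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dotted,rounded corners=12pt] (-0.5,-1.1) rectangle (3.6,1.1);
\draw (1.9,0) ellipse (1.1 and 0.7);
\draw[very thick,rounded corners=8pt] (1.9,-0.3) rectangle (9,0.3);
\foreach \x in {4.8,6,7.2} {\draw (\x,-1.1)--(\x,1.1); \node[right] at (\x,-0.9) {$\alpha$};}
\node at (0.1,0) {$O_1$};
\node at (1.35,0) {$X'$};
\node at (2.45,0) {$O'$};
\node at (8.3,0) {$X_1$};
\fill (2.894,0.3) circle (2pt) node[above right] {$p$};
\fill (2.894,-0.3) circle (2pt) node[below right] {$q$};
\node at (0.9,0.72) {$\alpha'$};
\node at (9.3,0) {$\beta'$};
\node at (-0.1,-0.75) {$U$};
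\node at (4.2,0) {$\kappa$};
\node at (4.2,0.65) {$0$};
\node at (8.3,0.65) {$-\kappa$};
\end{tikzpicture}
\caption{The diagram $\mc H'$, with three coefficients of an empty domain.}\label{fig:finger}
\end{figure}

Let $D$ be an empty domain of $\mc H'$. Its boundary has constant multiplicity along the long arc of $\beta'$ between $p$ and $q$. That is, the coefficient just inside this arc exceeds the coefficient just outside by a constant $\kappa$. Near $p$ the outside region contains $O_1$, so the inside coefficient is $\kappa$. At the far end the inside region contains $X_1$, so the outside coefficient is $-\kappa$. Hence $\kappa=0$ if $D$ is non-negative. Also $\kappa=0$ if $D$ is periodic, for then the jump is the same across the short arc, which separates $O'$ from $X'$.

When $\kappa=0$, the domain avoids $U$ and has no boundary on $\alpha'\cup\beta'$. It is therefore an empty domain of $\mc H$, with the new coordinate fixed at $p$ or at $q$. Thus $\mc H'$ is admissible and has the same group $\mc P^0$ as $\mc H$, and its complex is the direct sum of a $p$-part and a $q$-part.

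It remains to identify these parts. As in the proof of \cite[Theorem 10.1]{OS}, take $J_s$ standard wherever a coordinate is near $U$. On $\Sym^{d+1}(\Sigma)$, use the product of $J_s$ with the complex structure of $\Sigma$ wherever a coordinate lies in $U$. If the domain of a holomorphic strip avoids $U$, then its coordinate in $U$ is constant, by the open mapping theorem. So the strips counted for $\mc H'$ are exactly those counted for $\mc H$, times a constant strip at $p$ or $q$.

Any domain of $\mc H$ that avoids the $O$ markings is represented by a strip in $\Sym^d(\Sigma\sm\bar U)$, uniquely up to homotopy since $d\geq3$. A constant strip has invertible linearization, so adding one changes neither the index nor the determinant line. By Lemma~\ref{lem:torsor}, $\mf o'$ therefore induces orientation systems $\mf o_p$ and $\mf o_q$ on $\mc H$, and
\[
\cfl_{\mc H'}(\mf o')=\cfl_{\mc H}(\mf o_p)\oplus\cfl_{\mc H}(\mf o_q).
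\]
The relative gradings within each summand are those of $\mc H$. The bigon $B$ has index one and covers only the marking $X'$, so the second summand is lower by one in $M$ and in $A_i$.

Finally, let $P\in\mc P^0$. Running $P$ at $xp$ and then $B$, or $B$ and then $P$ at $xq$, gives two strips homotopic to the product of a strip for $P$ outside $U$ with a strip for $B$ inside $U$. Its determinant line is $\det(P)\otimes\det(B)$, and the order of the factors is immaterial because $\mu(P)=0$. Coherence of $\mf o'$ gives $\mf o_p(P)=\mf o_q(P)$. So $\mf o_p$ and $\mf o_q$ lie in one weak equivalence class $\mf o$. The map $\mf o'\mapsto\mf o$ is a map of torsors, and hence a bijection.
\end{proof}

Fix an admissible diagram $\mc H_0$ for $L$ with all $m_i=1$, and write $\hfl(L,\Z,\mf o)$ for the homology of $\cfl_{\mc H_0}(\mf o)$.

\begin{thm}\label{thm:floer}
For every admissible diagram $\mc H$ for $L$, the set $\wh{\mc O}_{\mc H}$ can be identified with $\wh{\mc O}_{\mc H_0}$ so that, for every $\mf o$,
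\[
H_*(\cfl_{\mc H}(\mf o))\cong\hfl(L,\Z,\mf o)\otimes Q
\]
as absolutely $(l+1)$-graded groups. In particular, the collection of the $2^{l-1}$ groups $\hfl(L,\Z,\mf o)$ depends only on $L$.
\end{thm}

\begin{proof}
Stabilize $\mc H_0$ to genus at least three, apply Theorem~\ref{thm:finger} a total of $N-l$ times, and use Theorem~\ref{thm:moves} to reach $\mc H$. This gives the isomorphism up to an overall shift of the gradings. By universal coefficients, the mod $2$ homologies differ by the same shift. By Paragraph~\ref{para:gradings}, both are the same non-zero finite-dimensional graded vector space, so the shift is zero.
\end{proof}

\section{Grid diagrams}

From now on $\mc H$ is a toroidal grid diagram of index $N$ for $L$. The horizontal circles $\alpha_i$ and the vertical circles $\beta_j$ are indexed by $\Z/N$. The \emph{row} $H_i$ lies between $\alpha_i$ and $\alpha_{i+1}$, and the \emph{column} $V_j$ lies between $\beta_j$ and $\beta_{j+1}$. Let $H(L_i)$ and $V(L_i)$ index the rows and the columns whose markings lie on $L_i$. Then
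\[
P_i=\sum_{j\in V(L_i)}V_j-\sum_{j\in H(L_i)}H_j
\]
has total area zero, so the diagram is admissible. If $N=1$, there is a single class of signs on each side and Theorem~\ref{thm:floer} is all that is needed. We assume $N\geq2$.

We view a generator $x$ as a permutation, with coordinates $\alpha_{x(j)}\cap\beta_j$. A \emph{rectangle} $R\in\mc R(x,y)$ is an embedded rectangle with its bottom-left and top-right corners in $x$ and its other two corners in $y$, such that the remaining coordinates of $x$ and $y$ agree and lie outside it. It may cover markings. A \emph{diamond} consists of four distinct generators $x,z,z',y$ and rectangles
\[
R_1\in\mc R(x,z),\quad R_2\in\mc R(z,y),\quad R_1'\in\mc R(x,z'),\quad R_2'\in\mc R(z',y)
\]
with $R_1+R_2=R_1'+R_2'$.

\begin{defn}
A function from rectangles to $\{\pm1\}$ is a \emph{sign assignment} if its product over every diamond is $-1$, and a \emph{cocycle} if its product over every diamond is $+1$. The \emph{grid complex} $C(s)$ of a sign assignment $s$ is the free abelian group on the generators, with $\partial x=\sum_y\sum_R s(R)y$, where $R$ runs over the rectangles in $\mc R(x,y)$ that avoid the markings.
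\end{defn}

Let $x^k$ be obtained from $x$ by exchanging the values $x(k)$ and $x(k+1)$. The circles $\alpha_{x(k)}$ and $\alpha_{x(k+1)}$ cut the column $V_k$ into two rectangles, one from $x$ to $x^k$ and one from $x^k$ to $x$. For any function $s$ on rectangles, let $v_{s,x}(k)$ be the product of its values on these two. Define $h_{s,x}(k)$ in the same way from the row $H_k$. Following \cite{Sar}, put
\[
r_{s,x}(L_i)=\prod_{j\in H(L_i)}h_{s,x}(j)\prod_{j\in V(L_i)}\bigl(-v_{s,x}(j)\bigr).
\]
Two sign assignments are \emph{weakly equivalent} if they give the same $l$ numbers at a fixed generator $x$. We will see that the choice of $x$ is irrelevant.

The following standard lemma is all the holomorphic input that we need on the grid.

\begin{lem}\label{lem:holo}
For suitable analytic data, the function $f(\mf o)(R)=c_{\mf o}(R)$ is a sign assignment for every orientation system $\mf o$, and $\cfl_{\mc H}(\mf o)=C(f(\mf o))$.
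\end{lem}

\begin{proof}
The non-negative domains of index one are the rectangles, and each has exactly one holomorphic representative up to translation \cite[Section 3]{MOS}; for transversality see \cite[Lemma 3.10]{Lip}. This identifies the complexes. The domain of a diamond has index two and exactly two decompositions into rectangles \cite[proof of Proposition 2.8]{MOST}. A bubble or a boundary degeneration would use up the whole index and force $x=y$. So the two decompositions are the only ends of an oriented one-dimensional moduli space, and their signs are opposite.
\end{proof}

The ratio of two sign assignments is a cocycle. We now show that every cocycle has the form \eqref{eq:twist}, beginning with a planar piece of the torus.

\begin{lem}\label{lem:planar}
Let $\ep$ be a cocycle. For all $i,j$ there is a function $t_{i,j}$ from generators to $\{\pm1\}$ such that $\ep(R)=t_{i,j}(x)t_{i,j}(y)$ for every $R\in\mc R(x,y)$ that avoids $H_i\cup V_j$.
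\end{lem}

\begin{proof}
Renumber the circles so that the rectangles in question are those lying in the planar square $[1,N]^2$. Each of them lowers $\sum_k k\,x(k)$ by its area. We define $t(x)$ by induction on this sum, and check the formula for the planar rectangles that start at $x$.

If $x$ is decreasing, there are none, and we set $t(x)=1$. Otherwise choose $k$ with $x(k)<x(k+1)$. Let $S$ be the planar rectangle of width one from $x$ to $x^k$, and set $t(x)=\ep(S)t(x^k)$.

Let $R\in\mc R(x,y)$ be any other planar rectangle, with sides on $\beta_a$ and $\beta_b$, where $a<b$. We claim that there is a diamond $R+S'=S+R'$ with planar rectangles $S'\in\mc R(y,y^k)$ and $R'\in\mc R(x^k,y^k)$. If $\{a,b\}$ is disjoint from $\{k,k+1\}$, give $S'$ and $R'$ the same supports as $S$ and $R$. If not, a half turn of the square lets us assume that $a\in\{k,k+1\}$ and $b>k+1$.

If $a=k$, then $x(k+1)>x(b)$, since $R$ has no coordinate in its interior. Take
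\[
S'=[k,k+1]\times[x(b),x(k+1)],\qquad R'=[k+1,b]\times[x(k),x(b)].
\]
If $a=k+1$, take
\[
S'=[k,k+1]\times[x(k),x(b)],\qquad R'=[k,b]\times[x(k+1),x(b)].
\]
In the first case $R'\subset R$. In the second, the coordinate of $x^k$ on $\beta_{k+1}$ lies below $R'$. So $R'$ has no coordinate in its interior, and $R+S'$ and $S+R'$ are the two ways of cutting one L-shaped hexagon. This proves the claim.

The induction hypothesis applies to $R'$ and $S'$, which start at $x^k$ and $y$. Hence
\[
\ep(R)=\ep(S)\ep(R')\ep(S')=t(x)t(x^k)\cdot t(x^k)t(y^k)\cdot t(y)t(y^k)=t(x)t(y).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cut}
For a cocycle $\ep$, the number $v_\ep(k)=v_{\ep,x}(k)$ does not depend on $x$. If $v_\ep(k)=1$ for all $k\neq j$, then $t_{i-1,j}=\pm t_{i,j}$ for every $i$. The same statements hold with rows and columns exchanged.
\end{lem}

\begin{proof}
Fix $i$ and $j$, and put $w=t_{i-1,j}\,t_{i,j}$. Any row other than $H_{i-1}$ and $H_i$ is cut by a generator into two rectangles, one of which avoids $V_j$. Both functions compute $\ep$ on that rectangle, so $w$ takes the same value at its two ends. Thus $w$ is unchanged when we exchange the coordinates on two adjacent $\alpha$ circles other than $\alpha_i$. These exchanges generate all permutations of those $N-1$ circles. So $w(x)$ depends only on the coordinate of $x$ on $\alpha_i$. Write $w_k$ for its value when that coordinate lies on $\beta_k$.

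Let $k\neq j$, and suppose that $i\in\{x(k),x(k+1)\}$. The two rectangles of $V_k$ between $x$ and $x^k$ then meet along $\alpha_i$. One avoids $H_{i-1}\cup V_j$ and the other avoids $H_i\cup V_j$. Therefore
\begin{equation}\label{eq:cut}
v_{\ep,x}(k)=w(x)\,w(x^k)=w_k\,w_{k+1}.
\end{equation}

In particular, $v_{\ep,x}(k)$ is the same for two generators whose sets $\{x(k),x(k+1)\}$ intersect. Given any two generators, there is a third whose set meets both, and the first statement follows. If $v_\ep(k)=1$ for all $k\neq j$, then \eqref{eq:cut} shows that $w$ is constant, which is the second statement. Reflection in the diagonal exchanges rows and columns and preserves rectangles and diamonds, which gives the last.
\end{proof}

\begin{thm}\label{thm:cocycle}
Every cocycle has the form $\ep(R)=t(x)t(y)\omega(R)$, for $R\in\mc R(x,y)$, where $t$ is a function on generators and $\omega$ is a $2$-cochain.
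\end{thm}

\begin{proof}
Multiplying $\ep$ by a $2$-cochain $\omega$ gives another cocycle, and multiplies $h_\ep(i)$ by $\omega(H_i)$ and $v_\ep(k)$ by $\omega(V_k)$. Using the squares of the column $V_0$, arrange that $h_\ep(i)=1$ for all $i\neq0$. Then, using the squares of the row $H_0$, arrange that $v_\ep(k)=1$ for all $k$. Now Lemma~\ref{lem:cut} gives $t_{i,j}=\pm t_{0,j}=\pm t_{0,0}$ for all $i,j$. Every rectangle avoids some row and some column, so $\ep(R)=t_{0,0}(x)t_{0,0}(y)$ for every $R\in\mc R(x,y)$.
\end{proof}

The main theorem of \cite{Sar} follows.

\begin{thm}\label{thm:main}
The map $f$ induces a bijection $\widetilde f$ from the $2^{l-1}$ weak equivalence classes of orientation systems to the weak equivalence classes of sign assignments. For each class $\mf o$ and each sign assignment $s$ in the class $\widetilde f(\mf o)$,
\[
H_*(C(s))\cong\hfl(L,\Z,\mf o)\otimes\bigotimes_{i=1}^lQ_i^{\otimes(m_i-1)}
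\]
as absolutely $(l+1)$-graded groups.
\end{thm}

\begin{proof}
Fix an orientation system $\mf o_0$, and let $s$ be any sign assignment. By Theorem~\ref{thm:cocycle}, the cocycle $s/f(\mf o_0)$ is the restriction to rectangles of a function $\chi$ as in \eqref{eq:twist}. Then $\chi\mf o_0$ is an orientation system, and $f(\chi\mf o_0)=s$. So $f$ is onto.

Let $\mf o_1,\mf o_2$ be orientation systems with ratio $\chi$. The ratio of $f(\mf o_1)$ and $f(\mf o_2)$ is the restriction of $\chi$ to rectangles. Since $\chi$ is multiplicative, at every generator $x$ we have
\[
r_{f(\mf o_1),x}(L_i)\;r_{f(\mf o_2),x}(L_i)=\prod_{j\in H(L_i)}\chi(H_j)\prod_{j\in V(L_i)}\chi(V_j)=\chi(P_i).
\]
The $P_i$ generate $\mc P^0$. Hence $f(\mf o_1)$ and $f(\mf o_2)$ are weakly equivalent exactly when $\mf o_1$ and $\mf o_2$ are, whichever generator is used. This gives the bijection.

Every $s$ in the class $\widetilde f(\mf o)$ therefore equals $f(\mf o')$ for some $\mf o'$ in the class $\mf o$. By Lemma~\ref{lem:holo}, $C(s)=\cfl_{\mc H}(\mf o')$, and Theorem~\ref{thm:floer} computes its homology.
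\end{proof}

We end by making the classes explicit. The true sign assignments of \cite[Theorem 4.2]{MOST} are the sign assignments with $h=1$ and $v=-1$, so they compute one of the groups $\hfl(L,\Z,\mf o)$. Write an arbitrary sign assignment $s$ as a true one times $t(x)t(y)\omega(R)$. Then $h_{s,x}(j)=\omega(H_j)$, $v_{s,x}(j)=-\omega(V_j)$ and $r_{s,x}(L_i)=\omega(P_i)$. So these numbers are individually independent of $x$, and $\prod_ir_{s,x}(L_i)=1$, as was shown in \cite{Sar}.

For each $i<l$, choose a square that lies in a row of $L_i$ and a column of $L_l$. Changing the signs of all rectangles that cover this square changes $r$ on $L_i$ and $L_l$ only. The subsets of these $l-1$ squares thus give all $2^{l-1}$ classes. For example, on the grid of index two for the two-component unlink, the differential counts the two unmarked squares. Changing the sign of one of them switches it between $0$ and $\pm2$, and we recover the groups $\Z\oplus\Z$ and $\Z/2\Z$ found in \cite{Sar}.

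\end{document}
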